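\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Lt}{\widetilde{\Lambda}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
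\let\phi\varphi

\begin{document}

\title{Cayley factor graphs of point processes on groups with noncompact identity component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Poisson point process on a locally compact second countable group with noncompact identity component has a Cayley factor graph. This happens exactly when the group is amenable or is a compact extension of $\PSL_2(\RR)$ or $\PGL_2(\RR)$. On those groups every free ergodic point process, of any finite intensity, has a locally finite Cayley factor graph. Previously Mellick had treated unimodular amenable groups and Kazhdan groups without compact normal subgroups. For the construction we show that every ergodic treeable equivalence relation of finite cost is generated by a free action of a finitely generated group.
\end{abstract}

\section*{Introduction}

Let $G$ be a locally compact and second countable (lcsc) group. An \emph{invariant point process} on $G$ is a random locally finite subset $\Pi\subset G$ whose law is preserved by left translations. A randomly shifted lattice is one example, and the Poisson point process is another. We ask when the points of the process can be organised into a discrete group by a rule that commutes with translations.

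Precisely, a \emph{Cayley factor graph} of a countable group $\Gamma$ is a simply transitive right action $(p,\gamma)\mapsto p\cdot\gamma$ of $\Gamma$ on $\Pi$ which depends measurably and equivariantly on $\Pi$. Given a generating set of $\Gamma$, this is the same as a copy of the directed and labelled Cayley graph with vertex set $\Pi$.\footnote{This is the notion used in the proofs of \cite{Mel}. The labels matter, see Remark \ref{labels}.} If the rule may also consult independent $\texttt{Unif}[0,1]$ marks on the points, we speak of a \emph{factor of IID} Cayley graph.

Holroyd and Peres \cite{HP} constructed a Cayley factor graph of $\ZZ$ on the Poisson process in $\RR^n$, and Tim\'ar \cite{Tim} obtained every $\ZZ^d$ on every free ergodic process there. Mellick \cite{Mel} translated the problem into the language of measured equivalence relations. He proved that on a noncompact unimodular amenable group, every free ergodic process of finite intensity has Cayley factor graphs of all infinite finitely generated amenable groups. Using Popa's cocycle superrigidity \cite{Pop07}, he also proved that the Poisson process has no Cayley factor graph when $G$ is nondiscrete, has Property (T), and has no nontrivial compact normal subgroup.

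This leaves the groups between the two extremes, such as $\mathrm{SO}(n,1)$, $\mathrm{SU}(n,1)$ and $\mathrm{SL}_2(\RR)\times\RR$. We close the gap for every group that is not a compact extension of a totally disconnected one:

\begin{thm}\label{main}
Let $G$ be an lcsc group whose identity component is noncompact. The following are equivalent.
\begin{enumerate}
\item For some intensity, the Poisson point process on $G$ admits a factor of IID Cayley graph of some countable group.
\item Every free and ergodic point process of finite intensity on $G$ admits a Cayley factor graph of a finitely generated group.
\item Either $G$ is amenable, or $G$ has a compact normal subgroup with quotient $\PSL_2(\RR)$ or $\PGL_2(\RR)$.
\end{enumerate}
If these conditions fail, then no nonempty point process which is a factor of the IID Poisson process admits a Cayley factor graph.
\end{thm}

Neither unimodularity nor compact generation is assumed. As an illustration, the Poisson process in $\HH^2$ has an isometry equivariant, locally finite Cayley factor graph at every intensity, while the Poisson process in $\HH^n$ for $n\geq3$ has none at any intensity.

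The hyperbolic plane is exceptional because its point processes are treeable, by work of Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT}. Hjorth \cite{Hjo} showed that an ergodic treeable relation of integer cost comes from a free action of a free group, which accounts for a discrete set of intensities. Popa and Shlyakhtenko \cite{PS} reached every real cost with groups built as infinite iterated amalgams. To get a locally finite graph we need finite generation:

\begin{thm}\label{treeable}
For every real $r\geq1$ there is a finitely generated group $\Gamma_r$ such that every ergodic, treeable, probability measure preserving equivalence relation of cost $r$ is generated by a free action of $\Gamma_r$.
\end{thm}

The groups $\Gamma_r$ are explicit, and are modelled on Dunwoody's inaccessible group \cite{Dun}.

The nonexistence half of Theorem \ref{main} follows Popa's deformation/rigidity strategy. Relative Property (T) and spectral gap \cite{Pop07,Pop08} supply the rigidity in most cases, but not for $\mathrm{SO}(n,1)$ and $\mathrm{SU}(n,1)$. There we combine a linear filling inequality with a version of Fr\k{a}czyk's theorem \cite{Fra} that sparse factor of IID sets are almost hyperfinite.

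Popa's arguments alone give an exact form of Mellick's Property (T) theorem, with no condition on compact normal subgroups. We record it because it also applies to totally disconnected groups. Here $\lambda$ is the Haar measure used to define intensity.

\begin{thm}\label{kazhdan}
Let $G$ be a nondiscrete lcsc group with a noncompact closed normal subgroup $B$. Assume that $(G,B)$ has relative Property (T), or that the centraliser of $B$ is nonamenable.

Then the Poisson point process of intensity $t$ admits a Cayley factor graph of a countable group $\Gamma$ if and only if there is a continuous homomorphism $\rho:G\to\Gamma$ with compact kernel and
\[
[\Gamma:\rho(G)]=t\,\lambda(\ker\rho).
\]
The same criterion holds for factor of IID Cayley graphs.
\end{thm}

We do not classify the totally disconnected groups in general, nor unlabelled factor graphs. These problems are stated at the end of the paper.

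\subsection*{Structure of paper}

Section \ref{prelim} collects the facts about point processes that we use. In Section \ref{existence} we prove Theorem \ref{treeable} and the existence half of Theorem \ref{main}. In Section \ref{nonexistence} we prove Theorem \ref{kazhdan} and complete the proof of Theorem \ref{main}.

\tableofcontents

\section{Point processes and their Palm equivalence relations}\label{prelim}

\subsection{Basic definitions}

Throughout, $G$ is a noncompact and nondiscrete lcsc group with left Haar measure $\lambda$, identity element $1$, and identity component $G^0$. We abbreviate ``probability measure preserving'' to pmp. For background on this section see \cite{Mel}, and for equivalence relations and cost see \cite{KM,Gab00}.

Let $\MM$ be the space of locally finite subsets of $G$, and $\MM_0$ the subspace of those containing $1$. All point processes are invariant and almost surely nonempty, hence almost surely infinite. A process is \emph{free} or \emph{ergodic} if the action of $G$ on $\MM$, equipped with its law, is essentially free or ergodic. It has \emph{intensity} $t$ if $\EE|\Pi\cap U|=t\lambda(U)$ for Borel $U\subseteq G$. For finite $t$, its \emph{Palm measure} on $\MM_0$ is
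\[
\mu_0(A)=\frac{1}{t\lambda(U)}\,\EE\,\#\{g\in\Pi\cap U\mid g^{-1}\Pi\in A\},\qquad 0<\lambda(U)<\infty .
\]
The \emph{Palm equivalence relation} on $(\MM_0,\mu_0)$ relates $\omega$ to $g^{-1}\omega$ for each $g\in\omega$. A set $A$ is $\mu_0$ null exactly when almost surely no $g\in\Pi$ has $g^{-1}\Pi\in A$, so $\mu_0$ is quasi-invariant. If $G$ is unimodular and $\Pi$ is ergodic, then the relation is pmp and ergodic. The same holds for marked processes.

When $\Pi$ is free, $g\mapsto g^{-1}\omega$ identifies $\omega$ with its equivalence class. So for a free process, \emph{a Cayley factor graph of $\Gamma$ is the same thing as a free action of $\Gamma$ generating the Palm equivalence relation}.

The \emph{IID Poisson process} is the Poisson process on $G\times[0,1]$ with intensity measure $t\lambda\otimes\mathrm{Leb}$. Both it and the unmarked Poisson process are free and mixing. In particular, every noncompact closed subgroup acts ergodically on every finite power of them. By the Fock space decomposition, their Koopman representations on mean zero functions embed in a multiple of the regular representation.

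\subsection{Comparing factor processes}

\begin{lem}\label{compare}
Let $G$ be unimodular, let $\Pi$ be free and ergodic, and let $\Upsilon_1,\Upsilon_2$ be factor point processes of $\Pi$ of finite intensity. Put $Y_i=\{\omega\mid 1\in\Upsilon_i(\omega)\}$. Then the restrictions of the orbit equivalence relation to $Y_1$ and $Y_2$ are stably isomorphic. If the two intensities agree, there is a bijection $\Upsilon_1\to\Upsilon_2$ which is a factor of $\Pi$.
\end{lem}

\begin{proof}
Mark each point $g$ of $\Upsilon_1\cup\Upsilon_2$ by $g^{-1}\Pi$. This marked process is isomorphic to $\Pi$ as an action. Its Palm equivalence relation is the orbit relation on $Y_1\cup Y_2$, which is therefore pmp and ergodic, and the measure of $Y_i$ is proportional to the intensity of $\Upsilon_i$. This gives the first claim. For the second, two sets of equal measure in an ergodic pmp relation are matched by a partial isomorphism of the relation.
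\end{proof}

We will repeatedly use that a free Borel action of a compact group $K$ has a Borel transversal. Equivalently, there is a Borel map $\kappa$ to $K$ with $\kappa(kx)=k\kappa(x)$.

\begin{example}[Coset processes]\label{coset}
Let $K<G$ be compact and open, let $\Pi$ be free, and choose $\kappa$ as above. Then $\{g\in G\mid\kappa(g^{-1}\Pi)=1\}$ is a factor of $\Pi$ with exactly one point in each coset $gK$. Its intensity is $1/\lambda(K)$.
\end{example}

\section{Treeability and the construction of Cayley factor graphs}\label{existence}

We begin with Theorem \ref{treeable}. An ergodic treeable relation of cost one is hyperfinite \cite{Gab00}, so we may take $\Gamma_1=\ZZ$. From now on $r>1$.

Here is the idea. The lamplighter group will generate a hyperfinite subrelation, leaving edges of total measure $r-1$. We divide these according to a binary expansion, and absorb each portion into an action of a finite group generated by some lamps and one new involution $z_n$. We arrange that $z_{n+1}$ is a word in $z_n$ and a lamp, so that only $z_1$ is needed as a generator. The price is that $z_n$ has to be built from $z_{n+1}$, and we must make this recursion terminate.

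\subsection{The groups}

Let $k=\lceil4(r-1)\rceil$, and use the nonterminating binary expansion to write
\begin{equation}\label{binary}
\frac{r-1}{k}=\sum_{n\geq1}2^{-m_n-2},\qquad 1\leq m_1<m_2<\cdots .
\end{equation}
Let $L=(\ZZ/2)\wr\ZZ$ be the lamplighter group, with lamps $h_j$ for $j\in\ZZ$. Put
\[
a_n=h_{m_n},\qquad H_n=\langle h_1,\dots,h_{m_n}\rangle,\qquad H=\bigcup_nH_n .
\]
Define finite groups
\[
P_n=\langle z_n,a_n\mid z_n^2,\ a_n^2,\ (z_na_n)^4\rangle\times\langle h_1,\dots,h_{m_n-1}\rangle .
\]
The subgroup $K_n=\langle(z_na_n)^2\rangle\times H_n$ has index two in $P_n$. We embed it in $P_{n+1}$ by fixing $H_n$ and sending $(z_na_n)^2$ to $z_{n+1}$. The infinite amalgam
\[
Q=P_1*_{K_1}P_2*_{K_2}P_3*_{K_3}\cdots
\]
contains $H$, and is generated by $H$ and $z_1$. Finally, let
\[
\Gamma_r=L*_HQ^{(1)}*_H\cdots*_HQ^{(k)},
\]
where the $Q^{(i)}$ are copies of $Q$. This group is generated by $k+2$ elements.

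\subsection{Relative treeings}

Let $\Rel_0\subseteq\Rel$ be pmp equivalence relations on $(X,\mu)$. Given a countable family of partial isomorphisms $\phi_j$ of $\Rel$, call each $(j,x)$ with $x$ in the domain of $\phi_j$ an \emph{edge} between $x$ and $\phi_j(x)$. The family is a \emph{relative treeing} if, in almost every $\Rel$-class, these edges form a tree on the set of $\Rel_0$-classes.

\begin{lem}\label{slide}
Let $\Rel$ be ergodic and treeable of cost $r$. There is an ergodic hyperfinite $\Rel_0\subseteq\Rel$ with the following property. For any countable family of pairs of Borel sets with $\mu(Y_j)=\mu(Y_j')$ and $\sum_j\mu(Y_j)=r-1$, there is a relative treeing consisting of maps $\phi_j:Y_j\to Y_j'$.
\end{lem}

\begin{proof}
By a theorem of Tucker-Drob (see \cite{Tse}), every ergodic locally countable pmp graph has an ergodic hyperfinite subgraph. Apply this to a treeing of $\Rel$, and let $\Rel_0$ be generated by the subgraph. The remaining edges form a relative treeing. They have total measure $r-1$, since treeings attain the cost \cite{Gab00}.

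Orient these edges and divide them into sets of measures $\mu(Y_j)$. The $j$th set is a countable disjoint union of graphs of partial isomorphisms. Partition $Y_j$ and $Y_j'$ into sets of the corresponding measures. As $\Rel_0$ is ergodic, we can move the domains and ranges onto these sets by partial isomorphisms of $\Rel_0$. This does not change the graph on $\Rel_0$-classes.
\end{proof}

The next lemma detects freeness. For a group $C$ acting on $X$, a \emph{$C$-move} is a step from a point to another point of its $C$-orbit, and similarly for $\Rel_0$.

\begin{lem}\label{amalgam}
Fix a relative treeing and a set $\Phi$ of its edges. Let countable groups $A$ and $B$ act freely on $X$, with the actions agreeing on a common subgroup $C$. Suppose that
\begin{itemize}
\item each $A$-orbit is connected by $C$-moves and edges of $\Phi$, and
\item any two points of a $B$-orbit are joined by a chain of $\Rel_0$-moves and edges outside $\Phi$.
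\end{itemize}
Then $A*_CB$ acts freely.
\end{lem}

\begin{proof}
Contract the edges outside $\Phi$ in the tree of $\Rel_0$-classes. In the resulting tree, each $B$-orbit lies within a single vertex.

An element outside $B$ can be written $b_l\alpha_l\cdots b_1\alpha_1b_0$ with $l\geq1$, $\alpha_i\in A\setminus C$, $b_i\in B$, and $b_i\notin C$ for $0<i<l$. Follow a point under this word. Each $\alpha_i$ changes the $C$-orbit. Replace that step by a chain of $C$-moves and edges of $\Phi$ with as few edges as possible. The chain contains an edge, and never follows an edge by its reverse. Between the last edge of one chain and the first edge of the next, the point is moved by an element of $Cb_iC$, which has no fixed points. So these two edges are not reverses of each other either. We obtain a nontrivial nonbacktracking walk in a tree, and hence the point does not return.
\end{proof}

\subsection{Constructing the action}

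\begin{proof}[Proof of Theorem \ref{treeable}]
Take $\Rel_0$ from Lemma \ref{slide}. The group $L$ acts ergodically and essentially freely on $\{0,1\}^\ZZ$ with the uniform measure, with $h_j$ flipping the coordinate $x_j$. By the theorems of Ornstein--Weiss and Dye \cite{KM}, we may assume that $\Rel_0$ is the orbit relation of this action. Null sets are discarded as we go.

\medskip\noindent\emph{Positioning the edges.} Define
\[
U_n=\{x_{m_{n+1}}=0\},\qquad E_n=U_n\cap\{x_{m_n}=x_{-n}\},\qquad \tau_n(x)=\min\{l\geq n\mid x\in E_l\}.
\]
The events $E_n$ are independent and have probability $1/4$, so $\tau_n$ is finite almost everywhere. It depends only on the coordinates $x_{m_j}$ and $x_{-j}$ with $j\geq n$. Hence, for each $l\geq n+1$, the two sets
\[
\{x_1=\dots=x_{m_n}=0\}\cap U_n\cap\{\tau_{n+1}=l\}\cap\{x_{-n}=\epsilon\},\qquad\epsilon=0,1,
\]
have the same measure, and the sum of this measure over $l$ is $2^{-m_n-2}$. By \eqref{binary} we may apply Lemma \ref{slide} to $k$ copies of this family of pairs.

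For now we work with one copy. Let $\phi_n$ be the union over $l$ of the resulting maps. It extends uniquely to an involution $f_n$ of $U_n$ commuting with $H_n$. This involution flips $x_{-n}$, and preserves $x_1,\dots,x_{m_n}$ and $\tau_{n+1}$.

\medskip\noindent\emph{The recursion.} By induction on $l-n$, we define a Borel involution $z_n$ of $\{\tau_n=l\}$ such that:
\begin{enumerate}
\item[(a)] $z_n$ flips $x_{m_n}$, and it preserves $x_j$ and commutes with $h_j$ for $1\leq j<m_n$;
\item[(b)] $x$ is joined to $z_nx$ by $H$-moves and edges of the maps $\phi_j$ with $j\geq n$.
\end{enumerate}
On $\{\tau_n=n\}=E_n$ put $z_n=a_nf_n$. This flips both $x_{m_n}$ and $x_{-n}$, so it preserves $E_n$.

Now let $l>n$, so that $z_{n+1}$ is already defined on the $H_n$-invariant set $T=\{\tau_{n+1}=l\}$. It exchanges $T\cap U_n$ with $T\setminus U_n$. Let $w$ be the involution of $T$ that agrees with $f_n$ on $T\cap U_n$ and commutes with $z_{n+1}$. Let $e:T\to\ZZ/2$ be the $z_{n+1}$-invariant function that equals $x_{m_n}+x_{-n}$ on $T\cap U_n$. Then $w$, $z_{n+1}$ and $H_n$ all commute. Both $w$ and $a_n$ flip $e$, while $h_1,\dots,h_{m_n-1}$ preserve it. Set
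\begin{equation}\label{recursion}
z_nx=a_n\,w\,z_{n+1}^{e(x)}\,x\qquad\text{for }x\in T.
\end{equation}
This map preserves $e$, so it is an involution of $T$, and it satisfies (a) and (b). On $T\cap E_n$ it equals $a_nf_n$, in agreement with the earlier definition, and it preserves that set. It therefore restricts to an involution of $T\setminus E_n=\{\tau_n=l\}$. This completes the induction.

The sets $T$ partition the space, so \eqref{recursion} holds everywhere. The map $z_na_n:x\mapsto wz_{n+1}^{e(x)+1}x$ flips $e$, and consequently $(z_na_n)^2=z_{n+1}$. We have defined an action of $Q$ extending that of $H$.

\medskip\noindent\emph{Freeness.} The group $K_n=\langle z_{n+1}\rangle\times H_n$ acts freely, as one sees from the coordinates $x_1,\dots,x_{m_n}$ and $x_{m_{n+1}}$. The function $e(x)+x_{m_n}$ is $K_n$-invariant and is flipped by $z_n$, so $P_n$ acts freely too. By \eqref{recursion}, the $P_n$-orbit of $x$ is $K_nx\sqcup K_nwx$. Each $K_n$-orbit has exactly one point in $U_n$ with $x_1=\dots=x_{m_n}=0$, and at this point $w=\phi_n^{\pm1}$. Thus each $P_n$-orbit consists of two $K_n$-orbits joined by an edge of $\phi_n$, and every edge of $\phi_n$ arises this way.

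Fix $N$. By downward induction on $n$, the group $P_n*_{K_n}\cdots*_{K_{N-1}}P_N$ acts freely. Indeed, by (b), Lemma \ref{amalgam} applies with $A=P_n$, $C=K_n$, $B=P_{n+1}*_{K_{n+1}}\cdots*_{K_{N-1}}P_N$, and $\Phi$ the edges of $\phi_n$. As $N$ is arbitrary, $Q$ acts freely.

Carry out this construction for all $k$ copies, obtaining an action of $\Gamma_r$. Apply Lemma \ref{amalgam} for $i=1,\dots,k$ in turn, with $A=Q^{(i)}$, $C=H$, $B=L*_HQ^{(1)}*_H\cdots*_HQ^{(i-1)}$, and $\Phi$ the edges of the $i$th copy. Its hypotheses again follow from (b). So $\Gamma_r$ acts freely. Its orbit relation lies in $\Rel$ and contains $\Rel_0$ and every edge of the relative treeing, so it equals $\Rel$.
\end{proof}

\subsection{Amenable groups and the hyperbolic plane}

\begin{proof}[Proof of Theorem \ref{main}, (3) implies (2)]
Let $\Pi$ be free and ergodic of finite intensity.

Suppose $G$ is amenable. The unimodular case is in \cite{Mel}, and the argument extends as follows. Choose probability measures $\nu_n$ on $G$ with $\|h_*\nu_n-\nu_n\|_1\to0$ for every $h\in G$. Let $V_\omega(g)$, for $g\in\omega$, be the Voronoi partition of $G$ for a proper left-invariant metric, with ties broken equivariantly. To $\omega\in\MM_0$ assign the probability measure on its class that gives $g^{-1}\omega$ the mass $\nu_n(V_\omega(g))$. The measures assigned to $\omega$ and $h^{-1}\omega$ differ by at most $\|h_*\nu_n-\nu_n\|_1$, so the Palm equivalence relation is amenable. An amenable nonsingular relation is generated by a single transformation \cite{CFW}. The classes are infinite, so this is a free action of $\ZZ$.

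Now suppose $G$ is a compact extension of $\PSL_2(\RR)$ or $\PGL_2(\RR)$. Then $G$ is unimodular and compactly generated. Choose a cocompact lacunary cross-section of the action (see \cite{KPV}), that is, a factor of $\Pi$ which is a separated net. Its equivalence relation has finite cost, since joining the net points within a large fixed distance gives a connected graph of bounded degree. It is also treeable: by \cite[Section 4 and Theorem B.3]{CGMT}, all free pmp actions of compact extensions of closed subgroups of $\mathrm{Isom}(\HH^2)=\PGL_2(\RR)$ are treeable. Treeability and finiteness of cost are invariant under stable isomorphism \cite{Gab00}. By Lemma \ref{compare} the Palm equivalence relation has both properties, and Theorem \ref{treeable} applies.
\end{proof}

\begin{remark}
Normalise Haar measure on $\PSL_2(\RR)$ to project to hyperbolic area. This group has fixed price \cite{CGMT}, and comparison with a surface lattice shows that the cost at intensity $t$ is $1+1/(2\pi t)$. By \cite{Gab02}, any group with a Cayley factor graph then has first $\ell^2$-Betti number $1/(2\pi t)$. So finitely \emph{presented} groups occur for only countably many $t$, and (2) cannot be strengthened in that direction.
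\end{remark}

\section{Rigidity and the nonexistence of Cayley factor graphs}\label{nonexistence}

We first outline the argument. A Cayley factor graph gives a cocycle with values in $\Gamma$. If we resample a small fraction of the Poisson points, then on compact subsets of $G$ the cocycle rarely changes. Suppose this holds uniformly on some noncompact subgroup. Then the cocycle untwists to a homomorphism on the normaliser of that subgroup, and the homomorphism has compact kernel. This is impossible if the normaliser contains a noncompact connected group. Most of the work goes into finding such a subgroup.

\subsection{Resampling the Poisson process}

Let $X$ be the probability space of the IID Poisson process. \emph{Throughout this section we assume that $\Pi(x)$ is a factor point process of $x\in X$, carrying a simply transitive right action of a countable group $\Gamma$ which is also a factor of $x$.}

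Fix a compact normal subgroup $W$ of $G$, possibly trivial, and write $\Gb=G/W$. Choose a point $p(x)\in\Pi(x)$ measurably, with $p(wx)=wp(x)$ for $w\in W$. To do so, take any measurable choice $p_0$ and a $W$-equivariant map $\kappa:X\to W$, and put $p(x)=\kappa(x)p_0(\kappa(x)^{-1}x)$. Define $c(g,x)\in\Gamma$ by the following equation in $\Pi(gx)$:
\[
g\,p(x)=p(gx)\cdot c(g,x).
\]
Then $c(gh,x)=c(g,hx)c(h,x)$, and $c(w,x)=1$ for $w\in W$. Since $W$ is normal, it follows that $c(g,x)$ depends only on $gW$ and $Wx$.

Let $\Xh$ be obtained from $X$ by giving each point a further independent $\texttt{Unif}[0,1]$ mark, its \emph{time}. We also regard $p$ and $c$ as defined on $\Xh$. For $(x,y)\in\Xh^2$ and $0\leq s\leq1$, let $x_s\in X$ consist of the points of $x$ with time at least $s$ and the points of $y$ with time less than $s$, with times erased. Each $x_s$ is an IID Poisson process, $x_0$ comes from $x$ and $x_1$ from $y$, and the law of $(x_s,x_{s'})$ depends only on $|s-s'|$. Put
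\[
\psi_s(g)=\PP[c(g,x_0)\neq c(g,x_s)].
\]
By the cocycle identity, $\psi_s(g^{-1})=\psi_s(g)$ and $\psi_s(gh)\leq\psi_s(g)+\psi_s(h)$. Also $\psi_s$ descends to $\Gb$. Limits $s\to0$ will be taken along $s=1/n$.

\begin{lem}\label{local}
As $s\to0$, we have $\psi_s\to0$ uniformly on compact sets.
\end{lem}

\begin{proof}
The function $c(g,\cdot)$ can be approximated in probability by functions of the configuration in a compact window. In a fixed window $x_0$ and $x_s$ agree with probability tending to one, so $\psi_s\to0$ pointwise. By Egorov's theorem the convergence is uniform on a set $E$ of positive Haar measure. By subadditivity it is uniform on the identity neighbourhood $EE^{-1}$, and on any finite union of its translates.
\end{proof}

\begin{defn}
A closed subgroup $B\leq G$ is \emph{rigid} if it is noncompact and $\sup_B\psi_s\to0$ as $s\to0$.
\end{defn}

The group $G$ preserves the product measure on $\Xh^2\times\Gamma$ under the action
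\[
g(x,y,\gamma)=\bigl(gx,\,gy,\,c(g,x_0)\gamma c(g,x_s)^{-1}\bigr).
\]
Let $\pi_s$ be the Koopman representation and $\xi$ the indicator function of $\{\gamma=1\}$. Then $\xi$ is a $W$-invariant unit vector, and
\begin{equation}\label{coefficient}
\langle\pi_s(g)\xi,\xi\rangle=1-\psi_s(g),\qquad\|\pi_s(g)\xi-\xi\|^2=2\psi_s(g).
\end{equation}
If a normal subgroup has relative Property (T), then almost invariant vectors are close to vectors fixed by that subgroup. So Lemma \ref{local} gives:

\begin{lem}\label{relT}
Let $V\trianglelefteq J$ be closed subgroups of $\Gb$. If $V$ is noncompact and $(J,V)$ has relative Property (T), then the preimage of $V$ in $G$ is rigid.
\end{lem}

The untwisting in the next proposition is Popa's argument \cite{Pop07}, in the ergodic theoretic form given by Furman \cite{Fur}. It is short for countable targets, so we include it.

\begin{prop}\label{untwist}
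Let $B$ be rigid, with normaliser $J$. There are a continuous homomorphism $\rho:J\to\Gamma$ with compact kernel and a measurable choice of point $q(x)\in\Pi(x)$, for $x\in\Xh$, such that for each $g\in J$
\begin{equation}\label{equivariantpoint}
g\,q(x)=q(gx)\cdot\rho(g)\quad\text{almost surely.}
\end{equation}
\end{prop}

\begin{proof}
Choose $s=1/n$ with $\sup_B\psi_s<1/8$. The vector $\eta$ of least norm in the closed convex hull of $\pi_s(B)\xi$ is $B$-invariant, and $\|\eta-\xi\|<1/2$ by \eqref{coefficient}. Hence $\gamma\mapsto\eta(x,y,\gamma)$ has a unique maximiser for a set of $(x,y)$ of positive measure. This set is $B$-invariant, so it is conull by ergodicity. The same reasoning applies to each pair $(x_{js},x_{(j+1)s})$, and the maximisers give functions $F_j:\Xh^2\to\Gamma$ with
\[
F_j(bx,by)=c(b,x_{js})\,F_j(x,y)\,c(b,x_{(j+1)s})^{-1}\qquad\text{for }b\in B.
\]
Their product $F=F_0\cdots F_{n-1}$ satisfies $F(bx,by)=c(b,x)F(x,y)c(b,y)^{-1}$.

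The subset of $\Xh^4$ where $F(x,y)F(x',y)^{-1}=F(x,y')F(x',y')^{-1}$ is $B$-invariant. It has positive measure because $\Gamma$ is countable, so it is conull. Fixing typical $x'$ and $y'$, we can write $F(x,y)=f(x)f'(y)$. The cocycle $c'(g,x)=f(gx)^{-1}c(g,x)f(x)$ then satisfies
\[
c'(b,x)=f'(by)\,c(b,y)\,f'(y)^{-1}\qquad\text{for }b\in B.
\]
The two sides are independent, so they are almost surely a constant $\rho(b)$.

For $g\in J$, the cocycle identity gives $c'(g,bx)=\rho(gbg^{-1})c'(g,x)\rho(b)^{-1}$. Thus the set $\{(x,y)\mid c'(g,x)=c'(g,y)\}$ is $B$-invariant. It has positive measure, so $c'(g,\cdot)$ is also almost surely a constant $\rho(g)$. Now $\rho$ is a measurable homomorphism, and hence continuous. The point $q(x)=p(x)\cdot f(x)$ satisfies \eqref{equivariantpoint}.

Finally, \eqref{equivariantpoint} shows that the law of $q$ is a probability measure on $G$ invariant under left translation by $\ker\rho$. If a compact set $K$ has mass greater than $1/2$, then $\ker\rho\subseteq KK^{-1}$. So the kernel is compact.
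\end{proof}

\subsection{Spectral gap and Property (T)}

The following is a form of Popa's spectral gap argument \cite{Pop08}. For discrete groups, almost conjugation invariant measures were used to this end by Tucker-Drob \cite{TD}.

\begin{lem}\label{gap}
Let $A\leq G$ be closed and nonamenable. There are a compact set $K\subseteq A$ and a constant $C$ with the following property. Let $Z\subseteq\Gb$ be either a single element centralised by $A$, or a closed subgroup isomorphic to $\RR^d$ and normalised by $A$. Give $Z$ counting or Lebesgue measure respectively. Then for every probability density $\nu$ on $Z$ and every $s$,
\[
\int_Z\psi_s(z)\,\nu(z)\,dz\leq C\sup_{a\in K}\bigl(\|a_*\nu-\nu\|_1+4\psi_s(a)\bigr),
\]
where $a$ acts on $Z$ by conjugation.
\end{lem}

\begin{proof}
Let $\sigma$ be the Koopman representation of the nonsingular action of $A$ on $Z\times\Xh\times\Gamma$ given by
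\[
a(z,x,\gamma)=\bigl(aza^{-1},\,ax,\,c(a,zx_0)\gamma c(a,x_0)^{-1}\bigr).
\]
By Fell's absorption principle, $\sigma\otimes L^2_0(\Xh)$ embeds in a multiple of the regular representation of $A$. Nonamenability provides $K$ and $C$, depending only on $A$, such that all its vectors satisfy $\|\zeta\|^2\leq C\sup_{a\in K}\|a\zeta-\zeta\|^2$.

Consider the unit vector in $\sigma\otimes L^2(\Xh)$ given by
\[
\eta(z,x,\gamma,y)=\sqrt{\nu(z)}\;\one[\gamma=c(z,x_s)].
\]
We have $c(aza^{-1},ax_s)=c(a,zx_s)c(z,x_s)c(a,x_s)^{-1}$. So $a$ keeps a point of the set $\{\gamma=c(z,x_s)\}$ inside that set whenever $c(a,x_0)=c(a,x_s)$ and $c(a,zx_0)=c(a,zx_s)$. For each $z$ this has probability at least $1-2\psi_s(a)$. Therefore
\[
\langle a\eta,\eta\rangle\geq\int_Z\sqrt{\nu\cdot a_*\nu}-2\psi_s(a)\geq1-\tfrac12\|a_*\nu-\nu\|_1-2\psi_s(a).
\]

Let $\bar\eta$ be the average of $\eta$ over $y$. Two copies of $x_s$ that are conditionally independent given $x$ have the joint law of $(x_0,x_s)$. Hence $\|\bar\eta\|^2=1-\int\psi_s\nu$. Now apply the spectral gap inequality to $\zeta=\eta-\bar\eta$, for which $\|\zeta\|^2=\int\psi_s\nu$ and $\|a\zeta-\zeta\|\leq\|a\eta-\eta\|$.
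\end{proof}

Taking $Z$ to be a single element and using Lemma \ref{local}, we obtain:

\begin{lem}\label{commuting}
If a noncompact closed subgroup of $\Gb$ has nonamenable centraliser, then its preimage in $G$ is rigid.
\end{lem}

\begin{proof}[Proof of Theorem \ref{kazhdan}]
Suppose a factor of IID Cayley graph exists, and take $W$ trivial. The subgroup $B$ is rigid by Lemma \ref{relT} or Lemma \ref{commuting}. Proposition \ref{untwist} gives $\rho:G\to\Gamma$, with compact open kernel $N$, and a point $q$. Let $m_\gamma$ be the law of $q\cdot\gamma$. Then $\sum_\gamma m_\gamma=t\lambda$, and $g_*m_\gamma=m_{\rho(g)\gamma}$ by \eqref{equivariantpoint}. So
\[
t\lambda(N)=\sum_{\gamma\in\rho(G)\backslash\Gamma}\ \sum_{g\in G/N}m_\gamma(g^{-1}N)=[\Gamma:\rho(G)].
\]

Conversely, suppose $\rho$ is given, with kernel $N$, and let $k=[\Gamma:\rho(G)]=t\lambda(N)$. Then $G$ is unimodular, having a compact open normal subgroup. The Palm measure has no atoms, so the Poisson process $\Pi$ splits into $k$ factor processes of intensity $1/\lambda(N)$. By Lemma \ref{compare} and Example \ref{coset}, each of them is in equivariant bijection with $G/N$. As a left $G$-set via $\rho$, the group $\Gamma$ is a union of $k$ copies of $G/N$. We get a factor bijection $\Gamma\to\Pi$, and we use it to transport the right multiplication of $\Gamma$ to $\Pi$.
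\end{proof}

\begin{prop}\label{vector}
Suppose $G$ is nonamenable and $\Gb$ has a closed normal subgroup $V\cong\RR^d$ with $d\geq1$. Then $G$ has a rigid normal subgroup.
\end{prop}

\begin{proof}
Take $d$ minimal, so that $G$ acts irreducibly on $V$ and on its dual $V^*$. We show that the preimage of $V$ is rigid. If the Dirac mass at zero is the only invariant mean on the Borel sets of $V^*$, then $(\Gb,V)$ has relative Property (T) \cite[Theorem 1.4.5]{BHV}, and Lemma \ref{relT} applies.

Otherwise some invariant mean charges $V^*\setminus\{0\}$, and it yields an invariant probability measure $m$ on the projective space of $V^*$. We claim that the closure $L$ of the image of $G$ in $\GL(V)$ is amenable. Consider the subspaces of least dimension with positive $m$-measure. Distinct ones meet in null sets, so finitely many of them, say $U_1,\dots,U_l$, have the largest measure. These are permuted by $L$, and so they span $V^*$. The restriction of $m$ to $U_i$ vanishes on proper subspaces, so its stabiliser in $\PGL(U_i)$ is compact by Furstenberg's lemma \cite[Corollary 3.2.2]{Zim}. Thus a finite index subgroup of $L$ embeds as a closed subgroup in a product of groups that are compact modulo scalars. This proves the claim.

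So $V\rtimes L$ is amenable. Push a Reiter sequence for it forward to $V=(V\rtimes L)/L$. We get probability densities $\nu_n$ on $V$ that are asymptotically invariant under translations and under $L$, uniformly on compact sets. Let $P$ be the projection onto the vectors of $\pi_s$ fixed by the preimage of $V$. By the mean ergodic theorem, \eqref{coefficient}, and Lemma \ref{gap} with $A=G$,
\[
\|\xi-P\xi\|^2=\lim_n\int_V\psi_s\nu_n\leq4C\sup_K\psi_s .
\]
By \eqref{coefficient} again, $\sup_V\psi_s\leq2\|\xi-P\xi\|^2$, which tends to zero by Lemma \ref{local}.
\end{proof}

\subsection{Rank one groups}

\begin{prop}\label{rankone}
Let $S\leq\Gb$ be a closed subgroup which is a connected, centre-free simple Lie group of real rank one, other than $\PSL_2(\RR)$. Then the preimage of $S$ in $G$ is rigid.
\end{prop}

The idea is that comparing the cocycles at $x_0$ and $x_s$ partitions a lattice of $S$ into regions of agreement, separated by sparse walls. Sparse factors can be cut cheaply into finite pieces. In dimension at least three, a finite piece of wall with a small rim can be replaced by a much smaller piece with the same rim. Iterating this erases the walls while disturbing few vertices, so one region must have contained almost everything.

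Fix a torsion-free cocompact lattice $\Lambda<S$, which exists by the theorems of Borel and Selberg, and let $\Lt$ be its preimage in $G$. The extension $\Lt\to\Lambda$ need not split, so we cannot simply work with factors of IID on $\Lambda$. We use the following substitute.

Viewing elements of $\Lambda$ as cosets of $W$, decompose the real Hilbert space
\[
\mathcal H=L^2(\Lt\times\NN)=\bigoplus_{v\in\Lambda}\mathcal H_v,\qquad\mathcal H_v=L^2(v\times\NN).
\]
Let $\Xi=(\Xi_r)_{0\leq r\leq1}$ be a cylindrical Brownian motion over $\mathcal H$, that is, a family of independent standard Brownian motions indexed by an orthonormal basis. The orthogonal action of $\Lt$ on $\mathcal H$ by left translation induces a pmp action on $\Xi$.

\begin{defn}
A random structure on $\Lambda$, or on another countable $\Lambda$-set, is a \emph{Gaussian factor} if it is a measurable function of $\Xi$ that commutes almost surely with each element of $\Lt$.
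\end{defn}

Gaussian factors have $\Lambda$-invariant laws, so the mass transport principle applies to them. Two independent copies of $\Xi$ form another copy after reindexing $\NN$. We will use this without comment to add IID labels on $\Lambda$.

\begin{lem}\label{gaussian}
The pair $(x,y)\in\Xh^2$ can be realised as an $\Lt$-equivariant function of $\Xi$.
\end{lem}

\begin{proof}
Choose a Borel set $T\subseteq G$ such that multiplication $\Lt\times T\to G$ is bijective. The restrictions of $(x,y)$ to the sets $vT$ are independent, as are the components of $\Xi$ in the spaces $\mathcal H_v$. So it suffices to produce the restriction to $WT$ from the component in $\mathcal H_1=L^2(W\times\NN)$ in a $W$-equivariant way, and then translate.

Split $\NN$ into two infinite sets. Over the first, each irreducible real representation of $W$ occurs infinitely often, and the corresponding Gaussian vectors almost surely span that representation. By the Peter--Weyl theorem $W$ acts essentially freely on this part, which therefore has an equivariant map $\kappa$ to $W$. Over the second set, the trivial representation provides a $W$-invariant uniform variable independent of $\kappa$. Use it to sample the required restriction to $WT$, and translate the sample by $\kappa$. The result is equivariant and has the correct law.
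\end{proof}

Fr\k{a}czyk \cite{Fra} proved that sparse factor of IID subsets of an exact group are approximately hyperfinite; see also Cs\'oka, Mester and Pete \cite{CMP} for trees. We need a version for Gaussian factors. We follow his idea of locating the information carried by a rare event, and implement it with F\"ollmer's drift \cite{Fol}.

\begin{lem}\label{sparse}
Let $D\subseteq\Lambda$ be a Gaussian factor with $\PP[1\in D]\leq\delta\leq1/e$. There is a Gaussian factor partition of $D$ into finite pieces such that, for all $u,v\in\Lambda$,
\[
\PP[u\text{ and }v\text{ lie in different pieces of }D]\leq\frac{40\,\delta}{\sqrt{\log(1/\delta)}}.
\]
\end{lem}

\begin{proof}
The bound is increasing in $\delta$, so we may assume $\PP[1\in D]=\delta>0$.

Let $(\mathcal F_r)$ be the filtration of $\Xi$. For an event $A$ of positive probability, the martingale $M^A_r=\PP[A\mid\mathcal F_r]$ has a unique representation $dM^A=\langle\alpha^A,d\Xi\rangle$. On $A$ it stays positive, and we define there the drift $U^A=\alpha^A/M^A\in L^2([0,1];\mathcal H)$.

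Let $A'\subseteq A$ with $\theta=\PP[A']/\PP[A]>0$, and write $\PP'$ and $\EE'$ for conditioning on $A'$. By Girsanov's theorem for absolutely continuous changes of measure \cite[Chapter VIII]{RY}, the process $\Xi'=\Xi-\int U^{A'}dr$ is a cylindrical Brownian motion under $\PP'$. It\^o's formula gives
\[
\log\frac{M^{A'}_r}{M^A_r}=\log\theta+N_r+\frac12\langle N\rangle_r,\qquad\text{where }N_r=\int_0^r\langle U^{A'}-U^A,d\Xi'\rangle .
\]
The left side is at most zero. Localising $N$ and taking expectations, we find
\begin{equation}\label{driftclose}
\EE'\|U^{A'}-U^A\|^2\leq2\log(1/\theta).
\end{equation}
Next apply this with $A$ replaced by the whole space, and suppose $I=\log(1/\PP[A'])>0$. We get $I=N_1+\frac12\|U^{A'}\|^2$, where $\langle N\rangle_1=\|U^{A'}\|^2$ and $\EE'N_1^2\leq2I$. Hence $U^{A'}\neq0$ almost surely on $A'$, and by Chebyshev's inequality
\begin{equation}\label{driftlarge}
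\PP'\bigl[\|U^{A'}\|^2\leq I\bigr]\leq8/I.
\end{equation}

For $0<\PP[A]<1$, define on $A$ a random probability vector on $\Lambda$ by $m^A(w)=\|U^A_w\|^2/\|U^A\|^2$, where $U^A_w$ is the component in $\mathcal H_w$. By Cauchy--Schwarz,
\[
\|m^A-m^{A'}\|_1\leq2\left\|\frac{U^A}{\|U^A\|}-\frac{U^{A'}}{\|U^{A'}\|}\right\|\leq\frac{4\|U^A-U^{A'}\|}{\|U^{A'}\|}.
\]
Suppose $\PP[A]=\delta$, so that $I\geq\log(1/\delta)\geq1$. Using \eqref{driftclose}, \eqref{driftlarge} and $\theta\sqrt{2\log(1/\theta)}\leq1$, we get
\[
\EE\bigl[\one_{A'}\|m^A-m^{A'}\|_1\bigr]\leq\theta\delta\left(\frac{4\sqrt{2\log(1/\theta)}}{\sqrt I}+\frac{16}{I}\right)\leq\frac{20\,\delta}{\sqrt{\log(1/\delta)}}.
\]
For $v\in D$ put $m_v=m^{\{v\in D\}}$. This family is a Gaussian factor, because the martingale representation is unique and $\Lt$ permutes the spaces $\mathcal H_w$ isometrically. Comparing both $m_u$ and $m_v$ with $m^{\{u,v\in D\}}$ gives
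\begin{equation}\label{reiter}
\EE\bigl[\one_{u,v\in D}\|m_u-m_v\|_1\bigr]\leq\frac{40\,\delta}{\sqrt{\log(1/\delta)}}.
\end{equation}

We finish with a standard coupling. Take IID exponential variables $(e_w)_{w\in\Lambda}$ independent of everything so far, and send $v\in D$ to the $w$ that minimises $e_w/m_v(w)$. The pieces are the fibres of this map. They are finite by mass transport. Let $m^-$ and $m^+$ be the pointwise minimum and maximum of $m_u$ and $m_v$. Both $u$ and $v$ are sent to $w$ if $e_w/m^-(w)<e_{w'}/m^+(w')$ for all $w'\neq w$, and this has conditional probability at least $m^-(w)/\|m^+\|_1$. So $u$ and $v$ share a piece with conditional probability at least $\|m^-\|_1/\|m^+\|_1\geq1-\|m_u-m_v\|_1$. Now use \eqref{reiter}.
\end{proof}

The symmetric space of $S$ is negatively curved of dimension $n\geq3$, and its quotient by $\Lambda$ is a closed oriented manifold. Lift a triangulation of the quotient to a contractible complex $\mathcal K$. Chains and cochains on $\mathcal K$ will have integer coefficients, and $d$ denotes the coboundary.

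\begin{lem}\label{filling}
There are a constant $C$ and a $\Lambda$-equivariant rule that assigns to each finitely supported $1$-cochain $a$ a finitely supported $0$-cochain $h(a)$, such that
\[
\|a-dh(a)\|_1\leq C\|da\|_1\qquad\text{and}\qquad\|h(a)\|_1\leq C\|a\|_1.
\]
\end{lem}

\begin{proof}
We use the linear isoperimetric inequality for hyperbolic groups \cite{Lan}: for each $j\geq1$, every finite integral $j$-cycle in $\mathcal K$ bounds a finite integral chain whose $\ell^1$ norm is at most a constant times its own. We apply it with $j=n-2$. This is the only use of the assumption $n\geq3$.

Poincar\'e duality gives a $\ZZ\Lambda$-chain homotopy equivalence $\Phi$ from finitely supported cochains $C_c^*(\mathcal K)$ to chains $C_{n-*}(\mathcal K)$ \cite[Theorem 2.1]{Wal}. Let $\Psi$ be a homotopy inverse, with $1-\Psi\Phi=d\Theta+\Theta d$. These are maps between finitely generated free $\ZZ\Lambda$-modules, so they are $\ell^1$ bounded. Fill the $(n-2)$-cycle $\Phi(da)$ by a chain $z$ of linear size. Then $b=\Psi z+\Theta(da)$ satisfies $db=da$ and $\|b\|_1\leq C_1\|da\|_1$.

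As $H^1_c(\mathcal K)\cong H_{n-1}(\mathcal K)=0$, we have $a-b=dh$ for some finitely supported $h$. Since $\Lambda$ is nonamenable, $\|h\|_1\leq C_2\|dh\|_1\leq C_3\|a\|_1$. Finally, $\Lambda$ is torsion-free, so it acts freely on the nonzero finitely supported cochains. We can therefore choose $h(a)$ on orbit representatives and extend equivariantly, with $h(0)=0$.
\end{proof}

Let $\Sigma_j$ be a finite set of representatives for the orbits of $j$-simplices. For a simplex $\sigma$, let $\ell(\sigma)\in\Lambda$ be the unique element carrying its representative to it. Given an invariant random equivalence relation $E$ on the vertices, call an edge \emph{cut} if its endpoints are inequivalent, and put
\[
\beta(E)=\sum_{e\in\Sigma_1}\PP[e\text{ is cut}].
\]

\begin{lem}\label{giant}
Let $C$ be as in Lemma \ref{filling}. There is $\beta_0>0$ such that every Gaussian factor equivalence relation $E$ with $\beta(E)\leq\beta_0$ satisfies
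\[
\PP[(u,v)\notin E]\leq8C\beta(E)\qquad\text{for all vertices }u,v.
\]
\end{lem}

\begin{proof}
Write $\beta=\beta(E)$. We will construct a Gaussian factor $E'$ such that
\begin{equation}\label{step}
\beta(E')\leq\beta/2,\qquad\PP[(u,v)\in E\triangle E']\leq4C\beta\quad\text{for all }u,v.
\end{equation}
This suffices: iterating $k$ times gives $\PP[(u,v)\notin E]\leq8C\beta+2^{-k}\beta\operatorname{dist}(u,v)$, and we let $k\to\infty$.

We may assume $0<\beta\leq1/e$. The set $D=\{\ell(e)\mid e\text{ is cut}\}$ has $\PP[1\in D]\leq\beta$. Partition it by Lemma \ref{sparse}. For an $E$-class $i$ and a piece $P$, let $a_{i,P}$ be the restriction of $d\one_i$ to the edges $e$ with $\ell(e)\in P$. Then $d\one_i=\sum_Pa_{i,P}$. Also, $\sum_{i,P}|a_{i,P}(e)|$ equals two if $e$ is cut and zero otherwise.

For an equivariant family $F=(F_{i,P})$ of finitely supported $j$-cochains, put
\[
[F]=\sum_{\sigma\in\Sigma_j}\EE\sum_{i,P}|F_{i,P}(\sigma)|=\EE\left[\frac{\one_{1\in D}}{|P_1|}\sum_i\|F_{i,P_1}\|_1\right],
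\]
where $P_1$ is the piece containing $1$. The second equality is mass transport. It shows that the inequalities of Lemma \ref{filling} pass to these averages:
\[
[h(a)]\leq C[a]=2C\beta,\qquad[a-dh(a)]\leq C[da].
\]

Consider a triangle $\tau$. If $\ell(e)$ lies in the same piece for all of its cut edges $e$, then every $da_{i,P}(\tau)$ vanishes, since $dd\one_i=0$. In any case $\sum_{i,P}|da_{i,P}(\tau)|\leq6$. There are three pairs of edges in $\tau$, so Lemma \ref{sparse} gives
\[
[da]\leq\frac{720\,|\Sigma_2|\,\beta}{\sqrt{\log(1/\beta)}}.
\]

Define $f_i=\one_i-\sum_Ph(a_{i,P})$. The sum is almost surely locally finite, since $[h(a)]<\infty$ and the values are integers. Declare $(u,v)\in E'$ if $f_i(u)=f_i(v)$ for all $i$. This is a Gaussian factor. A given vertex lies in the support of some $h(a_{i,P})$ with probability at most $2C\beta$, and if neither $u$ nor $v$ does, then $E$ and $E'$ agree on $(u,v)$. This is the second half of \eqref{step}. For the first half, note that $df_i=\sum_P(a_{i,P}-dh(a_{i,P}))$ is integer valued. Hence
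\[
\beta(E')\leq[a-dh(a)]\leq\frac{720\,C\,|\Sigma_2|\,\beta}{\sqrt{\log(1/\beta)}},
\]
which is at most $\beta/2$ if $\beta_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rankone}]
For $g,g'\in\Lambda$, write $g\sim g'$ if the function $g\mapsto c(g^{-1},x_0)^{-1}c(g^{-1},x_s)$ takes the same value at both. This is an equivalence relation. By the cocycle identity,
\[
g\sim g'\quad\text{if and only if}\quad c(g'^{-1}g,\,g^{-1}x_0)=c(g'^{-1}g,\,g^{-1}x_s).
\]
So the relation is an $\Lt$-equivariant function of $(x,y)$, and $\PP[g\not\sim g']=\psi_s(g'^{-1}g)$. By Lemma \ref{gaussian} it is a Gaussian factor.

Pull it back by $\ell$ to a relation $E_s$ on the vertices of $\mathcal K$. Then $\beta(E_s)$ is a sum of values of $\psi_s$ at finitely many fixed elements, so it tends to zero. By Lemma \ref{giant}, $\sup_\Lambda\psi_s\to0$. As $\Lambda$ is cocompact, subadditivity and Lemma \ref{local} give $\sup_S\psi_s\to0$.
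\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{main}]
We have shown that (3) implies (2), and (2) implies (1) because the Poisson process is free and ergodic. It remains to deduce (3) from the standing assumption of this section. This will also prove the final assertion.

Suppose $G$ is nonamenable. By Proposition \ref{untwist}, \emph{no rigid subgroup is normalised by $G^0$}, since $\rho$ would be trivial on the noncompact group $G^0$.

By the Gleason--Yamabe theorem and the structure theory of Lie groups, $G^0$ has a largest compact normal subgroup $W$, and $S=G^0/W$ is a nontrivial connected Lie group with no nontrivial compact normal subgroup. The subgroup $W$ is normal in $G$, and we use it to form $\Gb$.

Suppose the solvable radical of $S$ is nontrivial. The last nontrivial term $V$ of its closed derived series is connected, abelian and characteristic in $S$. The maximal torus of $V$ is compact and normal in $S$, hence trivial. So $V$ is a closed normal vector subgroup of $\Gb$, and Proposition \ref{vector} gives a contradiction. Thus $S$ is semisimple. Being noncompact, it is nonamenable.

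The centraliser $Z$ of $S$ in $\Gb$ is closed and normal. It must be compact, since otherwise its preimage would be rigid by Lemma \ref{commuting}. In particular the centre of $S$ is compact, hence trivial, and $S$ is a direct product of noncompact centre-free simple Lie groups. If there were two or more factors, the preimage of each would be rigid by Lemma \ref{commuting}. So $S$ is simple.

If $S$ has real rank at least two, then it has Property (T) \cite{BHV}, and $G^0$ is rigid by Lemma \ref{relT}. If $S$ has real rank one and is not $\PSL_2(\RR)$, then $G^0$ is rigid by Proposition \ref{rankone}. Both are impossible, so $S=\PSL_2(\RR)$.

Conjugation now gives a continuous homomorphism $\Gb\to\operatorname{Aut}(S)=\PGL_2(\RR)$ with compact kernel $Z$, and its image contains the index two subgroup $\PSL_2(\RR)$. The preimage of $Z$ in $G$ is the compact normal subgroup required in (3).
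\end{proof}

\begin{remark}
To get the statement about hyperbolic spaces in the introduction, note that the Poisson process on $\mathrm{Isom}(\HH^n)$ projects bijectively onto a Poisson process in $\HH^n$. So a Cayley factor graph of the latter lifts to the former, which is impossible for $n\geq3$. For $n=2$, use the two nearest neighbours of each Poisson point to choose an orthonormal frame there. This gives a free ergodic process on $\PGL_2(\RR)$, to which (2) applies.
\end{remark}

\begin{remark}\label{labels}
The edge labels cannot be dropped from Theorem \ref{kazhdan}, or from the Property (T) theorem of \cite{Mel}. Let $G=\PGL_3(\mathbb F_q((T)))$, a Kazhdan group with no nontrivial compact normal subgroup. It acts transitively on the vertices of its building, with compact open stabiliser $K$. By Lemma \ref{compare} and Example \ref{coset}, the Poisson process of intensity $1/\lambda(K)$ is in factor bijection with $G/K$. It therefore has a factor graph isomorphic to the $1$-skeleton of the building, and as an unlabelled graph this is a Cayley graph \cite{CMSZ}.
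\end{remark}

An unlabelled transitive graph gives a cocycle with values in its automorphism group, which need not be countable. Our proofs use countability of the target, and we have not been able to answer the following.

\begin{question}
Let $G$ be as in Theorem \ref{main}, and suppose (3) fails. Can the Poisson process on $G$ have a factor graph isomorphic to a fixed connected, locally finite, vertex-transitive graph?
\end{question}

Theorem \ref{kazhdan} shows that when $G^0$ is compact, the existence of a Cayley factor graph can depend on the intensity. So (1) and (2) are no longer equivalent there.

\begin{question}
Which compactly generated totally disconnected groups satisfy (2)?
\end{question}

\end{document}
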